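\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\hh}{\mathsf{h}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}

\title{A short proof of the tightness of Liouville first passage percolation\\ for $\gamma\in(0,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Dub\'edat, Dunlap and Falconet proved that, for $\gamma\in(0,2)$, the renormalized Liouville first passage percolation metrics are tight, that their subsequential limits are bi-H\"older, and that the normalizing constants equal $\delta^{1-\xi Q}e^{O(\sqrt{|\log\delta|})}$. We give a short proof of their theorem. We normalize by an $L^p$ norm of the diameter and work first at the scales where this norm, suitably weighted, sets a record. At such scales the Gaussian logarithmic Sobolev inequality gives concentration, and this forces every scale to be a record up to a constant. The proof needs no Russo--Seymour--Welsh estimate, percolation, chaining or truncation of the field. As in the original proof, the value of the distance exponent is taken from the work of Ding and Gwynne.
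\end{abstract}

\tableofcontents

\section{Introduction and main statement}

Liouville quantum gravity (LQG) is the geometry obtained formally by weighting the plane with the exponential of a Gaussian free field (GFF). Its distance function is constructed by smoothing the field, which gives the Liouville first passage percolation (LFPP) metrics, and then removing the smoothing. Tightness of these metrics was proved for small $\gamma$ in \cite{DD19,DF20}, and for all $\gamma\in(0,2)$ by Ding, Dub\'edat, Dunlap and Falconet \cite{DDDF}. Gwynne and Miller \cite{GM21} then showed that the limit is unique; see \cite{DDG} for a survey. The purpose of this paper is to simplify the tightness step.

Let $W$ be a space-time white noise, let $p_t(x)=\frac1{2\pi t}e^{-|x|^2/2t}$, and set
\begin{equation}\label{eq:field}
\phi_\delta(x):=\sqrt\pi\int_{\delta^2}^1\int_{\R^2}p_{t/2}(x-y)\,W(dy,dt),\qquad \delta\in(0,1].
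\end{equation}
Fix $\gamma\in(0,2)$, let $d_\gamma>2$ be the LQG dimension of \cite{DZZ,DG20}, and put
\[
\xi:=\frac{\gamma}{d_\gamma}<1,\qquad Q:=\frac2\gamma+\frac\gamma2>2 .
\]
Write $S=[0,1]^2$. Let $\lambda_\delta$ be the median of the $e^{\xi\phi_\delta}ds$-distance inside $S$ between its left and right sides, and let $\dd_\delta$ be the internal metric of $\lambda_\delta^{-1}e^{\xi\phi_\delta}ds$ on $S$. Free fields are normalized to have covariance $-\log|x-y|+O(1)$ near the diagonal. We prove Theorem~1 of \cite{DDDF}, together with the H\"older exponents found there.

\begin{thm}\label{thm:main}
Let $\gamma\in(0,2)$.
\begin{enumerate}
\item The family $(\dd_\delta)_{\delta\in(0,1)}$ is tight for the uniform topology on $C(S\times S)$. If $0<\beta<\xi(Q-2)$ and $\alpha>\xi(Q+2)$, then every subsequential limit $\dd$ almost surely satisfies, for some random $T<\infty$,
\begin{equation}\label{eq:biholder}
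T^{-1}|x-y|^\alpha\le \dd(x,y)\le T|x-y|^\beta\qquad\text{for all }x,y\in S.
\end{equation}
\item Let $h$ be a zero-boundary GFF on a bounded open set $\Omega\supset S$, extended by zero outside $\Omega$. The same conclusions hold for the internal metrics of $\lambda_{\sqrt\delta}^{-1}e^{\xi p_{\delta/2}*h}ds$ on $S$, $\delta\in(0,1)$.
\item Uniformly in $\delta\in(0,1)$, we have $\lambda_\delta=\delta^{1-\xi Q}e^{O(\sqrt{|\log\delta|})}$.
\end{enumerate}
\end{thm}

Besides standard facts about Gaussian measures and the GFF, we use one result: the identification in \cite{DG20} of the LFPP exponent, up to a factor $\delta^{o(1)}$. It is stated as Theorem~\ref{thm:DG} below. It is what ties $\xi$ to $\gamma$, and the proof in \cite{DDDF} relies on the same identification. No statement of \cite{DDDF}, or of any work depending on it, is used. The Russo--Seymour--Welsh (RSW) and upper tail estimates of \cite{DDDF} are not part of Theorem~\ref{thm:main}, and we do not reprove them. We also note that the error in the third assertion has since been made polylogarithmic in \cite{DGlog}, using tightness as an input.

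\subsection{Strategy of the proof and comparison with previous works}

There are two closely related earlier proofs. The one in \cite{DDDF} derives RSW estimates from approximate conformal invariance. It then introduces a second field with finite range of dependence, proves tail bounds using percolation, bounds quantile ratios by an induction based on the Efron--Stein inequality, and finishes by chaining. The supercritical argument of \cite{DGsup} builds on the same estimates.

Ding, Gwynne and Zhuang \cite{DGZ} treat compactly supported kernels in every dimension, without RSW estimates or the Efron--Stein induction. By percolation and chaining they reduce tightness to a comparison between the normalizing constants at different scales. They obtain this comparison from a multiscale analysis of the metrics at two levels of smoothing, and they prove that limits are nondegenerate through a zero-one law.

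We keep the reduction of \cite{DGZ} to a comparison of normalizing constants. We also keep the plan, found in \cite{DGZ} and in Miller's work on conformal loop ensembles \cite{Mil}, of normalizing by a large observable and proving lower bounds afterwards. The argument then runs as follows.

\paragraph{Good scales.} Let $a_n$ be the $L^{2/\xi}$ norm of the diameter of $S$ when $\delta=2^{-n}$. Fix $\theta$ slightly larger than $1-\xi Q$, and call $n$ good if $2^{\theta n}a_n$ is at least a constant times its earlier values. At a good scale, a single union bound shows that small squares have small diameter (Lemma~\ref{lem:small}).

\paragraph{Concentration.} A geodesic can spend no more length in a square than the diameter of that square. Hence, at a good scale, the squared gradient of the logarithm of a distance $X$ is at most of order $\log(eH/X)$, where $H$ is a H\"older constant of the metric. Herbst's argument \cite[Chapter~5]{Led} turns this into a lower bound on $X$ (Lemma~\ref{lem:entropy}). That concentration comes from the spreading of the geodesic over many squares is the idea behind Condition~(T) in \cite{DDDF}. To pass from the diameter to annulus crossings we use isometries and continuity, in the spirit of the nondegeneracy proof in \cite{DGZ}.

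\paragraph{Lower tails.} Gaussian lower tails come from a Fernique-type squaring argument, as in \cite{DF20,DDDF}. Our version (Proposition~\ref{prop:tail}) uses scaling where those papers use RSW estimates, and Gaussian interpolation in the manner of Slepian and Kahane where they use finite range of dependence.

\paragraph{All scales are good.} The coarse graining of \cite{DDDF} now gives weak multiplicativity, starting from any good scale. This shows that $2^{\theta n}a_n$ can never fall much below a record value, so every scale is good (Proposition~\ref{prop:allgood}). Selecting records is a classical pigeonhole device. Here it takes the place of both the induction in \cite{DDDF} and the multiscale comparison in \cite{DGZ}. This use of it and Lemma~\ref{lem:entropy} are the two main new points.

\section{Description of the field and of the observables}

The letters $n,N$ denote nonnegative \emph{real} numbers, so non-dyadic $\delta$ need no separate treatment. The letters $j,k,m$ denote nonnegative integers. Constants $c,C>0$ may change from line to line. They may depend on $\gamma$ and on the H\"older exponents, but never on $n$, $k$ or the moment order $q$. We write $\|Z\|_q=(\E|Z|^q)^{1/q}$ and fix
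\[
p:=2/\xi>2 .
\]
Let $\cP_k(U)$ be the set of closed dyadic squares of side $2^{-k}$ contained in $U$. For a square $P$, let $c_P$ be its center and $\hat P$ the concentric closed square three times as large. Thus $\hat S=[-1,2]^2$.

\subsection{Basic properties of the field}

Write $\phi_{0,n}:=\phi_{2^{-n}}$ and $\phi_{n,N}:=\phi_{0,N}-\phi_{0,n}$ for $n\le N$. These are continuous centered Gaussian fields. Substituting $t=4^{-s}$ in \eqref{eq:field} gives
\begin{equation}\label{eq:cov}
\Gamma_n(x,y):=\E[\phi_{0,n}(x)\phi_{0,n}(y)]=\log2\int_0^n e^{-4^s|x-y|^2/2}\,ds .
\end{equation}
The law of $\phi_{0,n}$ is invariant under isometries of the plane and under change of sign. The field $\phi_{n,N}$ is independent of $\phi_{0,n}$, and $\phi_{n,N}(2^{-n}\cdot)$ has the law of $\phi_{0,N-n}$. Moreover,
\begin{equation}\label{eq:var}
\Var\phi_{0,n}(x)=n\log2,\qquad \Var\big(\phi_{0,n}(x)-\phi_{0,n}(y)\big)\le\tfrac12(4^n-1)|x-y|^2 .
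\end{equation}

We recall two facts about a continuous centered Gaussian field $Z$ on a compact set \cite[Chapter~2]{AT}. First, $\E\max Z$ is finite, and it can only increase when the variances of all increments increase (Sudakov--Fernique). Second, if $\Var Z(x)\le\sigma^2$ for all $x$, then Gaussian concentration gives
\begin{equation}\label{eq:borell}
\E e^{q\max Z}\le e^{q\,\E\max Z+q^2\sigma^2/2},\qquad q>0 .
\end{equation}
We also need an elementary bound. If $Z_1,\dots,Z_m$ are any random variables with $\E e^{qZ_i}\le e^{Kq^2}$ for all $q\ge1$, then
\begin{equation}\label{eq:max}
\E\max_i Z_i\le\log\E e^{\max_i Z_i}\le(K+1)\sqrt{\log(em)} .
\end{equation}
Indeed, the middle term is at most $q^{-1}\log(me^{Kq^2})$, and we take $q=\sqrt{\log(em)}$.

\begin{Lem}\label{lem:field}
Let $B$ be a square of side at most $3\cdot2^{-n}$, and let $O_k:=\max_{P\in\cP_k(S)}\max_{x,y\in\hat P}(\phi_{0,k}(x)-\phi_{0,k}(y))$. For $n\ge0$ and $k\ge1$,
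\[
\E e^{2\max_B\phi_{0,n}}\le C4^n,\qquad \big\|e^{\xi\max_{\hat S}\phi_{0,n}}\big\|_p\le C2^{2\xi n},\qquad \E O_k\le C\sqrt k .
\]
For $n\le1$ we also have $\E\max_S\phi_{0,n}\le C\sqrt n$.
\end{Lem}

\begin{proof}
Compare $\phi_{0,n}$ with the linear field $x\mapsto\sqrt{4^n-1}\,\langle g,x\rangle$, where $g$ is a standard Gaussian vector in $\R^2$. By \eqref{eq:var} and Sudakov--Fernique, the expected maximum of $\phi_{0,n}$ on a square of side $r$ is at most $Cr\sqrt{4^n-1}$. This gives the last claim and, with \eqref{eq:borell}, the first. Covering $\hat S$ by $C4^n$ squares $B$ gives $\E e^{2\max_{\hat S}\phi_{0,n}}\le C16^n$, which is the second. Finally, the field $\phi_{0,k}(x)-\phi_{0,k}(y)$ on $\hat P\times\hat P$ has bounded variance and bounded expected maximum. So the third claim follows from \eqref{eq:borell} and \eqref{eq:max}.
\end{proof}

\subsection{Length observables}

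Let $U$ be a closed square and let $E,E'\subset U$ be compact. We denote by $D_n(E,E';U)$ the infimum of $\int_\pi e^{\xi\phi_{0,n}}ds$ over Lipschitz paths $\pi$ in $U$ from $E$ to $E'$. By the Arzel\`a--Ascoli theorem it is attained, and we call any minimizer a geodesic. Let $L_n$ be the distance inside $S$ between its left and right sides. For a square $P$, define its diameter and its annulus crossing distance by
\[
\Delta_n(P):=\max_{x,y\in P}D_n(x,y;P),\qquad Y_n(P):=D_n(P,\partial\hat P;\hat P).
\]
We abbreviate $\Delta_n=\Delta_n(S)$ and $Y_n=Y_n(S)$, and set
\[
a_n:=\|\Delta_n\|_p,\qquad \ell_n:=\E\log L_n .
\]
A left-right crossing of $S$ crosses the annulus around $S-(1,0)$. Therefore
\begin{equation}\label{eq:order}
Y_n\overset{(d)}=Y_n(S-(1,0))\le L_n\le\Delta_n,\qquad\text{and in particular}\qquad \ell_n\le\log a_n .
\end{equation}
Since $\xi\min_S\phi_{0,n}\le\log L_n\le\xi\max_S\phi_{0,n}$, Lemma~\ref{lem:field} gives
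\begin{equation}\label{eq:crude}
|\ell_n|\le2\xi n\log2+C\quad(n\ge0),\qquad\qquad |\ell_n|\le C\sqrt n\quad(n\le1).
\end{equation}

For $P\in\cP_k(\R^2)$, let $\Delta_n^P$ and $Y_n^P$ be $2^k$ times the diameter and the annulus crossing distance of $P$, computed with the field $\phi_{k,n+k}$. These variables are independent of $\phi_{0,k}$ and have the laws of $\Delta_n$ and $Y_n$. Bounding the coarse field by its extreme values gives
\begin{equation}\label{eq:scaling}
\Delta_{n+k}(P)\le2^{-k}e^{\xi\max_P\phi_{0,k}}\Delta_n^P,\qquad Y_{n+k}(P)\ge2^{-k}e^{\xi\min_{\hat P}\phi_{0,k}}Y_n^P .
\end{equation}

\subsection{The gradient of a distance}

Fix $n$ and a large square containing all the sets under consideration. On it, write $\phi_{0,n}=\sum_i g_if_i$, where $g=(g_i)$ is an i.i.d.\ standard Gaussian sequence, the $f_i$ are continuous, and the series a.s.\ converges uniformly \cite[Chapter~3]{AT}. Then $\Gamma_n(x,y)=\sum_if_i(x)f_i(y)$.

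We use the following properties of the Gaussian Sobolev space $W^{1,2}$ (see \cite[Chapter~5]{Bog}), where $\nabla=(\partial/\partial g_i)_i$. If a measurable function $F$ of $g$ is Lipschitz with respect to $\ell^2$ shifts, then $F$ and all the functions $e^{qF}$, $q\in\R$, belong to $W^{1,2}$. For $u,v\in W^{1,2}$,
\begin{gather}
\Var u\le\E|\nabla u|^2,\qquad \Ent(u^2)\le2\,\E|\nabla u|^2,\label{eq:lsi}\\
\frac{d}{ds}\E[u(g)v(g^s)]=\E\langle\nabla u(g),\nabla v(g^s)\rangle,\qquad 0<s<1.\label{eq:interp}
\end{gather}
Here $\Ent Z=\E[Z\log Z]-\E Z\log\E Z$, and $g^s=sg+\sqrt{1-s^2}\,\tilde g$ with $\tilde g$ an independent copy of $g$. The bounds \eqref{eq:lsi} are the Poincar\'e and logarithmic Sobolev inequalities. The identity \eqref{eq:interp} is seen by expanding $u$ and $v$ in Hermite polynomials.

\begin{Lem}\label{lem:grad}
Let $X=D_n(E,E';U)$ with $E,E'$ disjoint. Then $\log X$ is Lipschitz with respect to $\ell^2$ shifts. Almost surely, if $\mu$ is the probability measure $X^{-1}e^{\xi\phi_{0,n}}ds$ along any geodesic, then
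\[
\partial_i\log X=\xi\int f_i\,d\mu\quad\text{for all }i,\qquad\text{and hence}\qquad|\nabla\log X|^2=\xi^2\iint\Gamma_n\,d\mu\,d\mu .
\]
\end{Lem}

\begin{proof}
Adding a function $f$ to the field changes $\log X$ by at most $\xi\sup|f|$, and $|\sum t_if_i|\le\sqrt{n\log2}\,|t|_{\ell^2}$. This proves the Lipschitz property. In particular, each partial derivative exists a.s. Testing with the same geodesic shows that adding $t$ to $g_i$ changes $\log X$ by an amount bounded above by $\log\int e^{\xi tf_i}d\mu$. The two quantities agree at $t=0$, so their derivatives there agree.
\end{proof}

Since $\Gamma_n\le n\log2$, the Poincar\'e inequality gives $\Var\log L_n\le\xi^2n\log2$. A median lies within one standard deviation of the mean, so
\begin{equation}\label{eq:apriori}
\|\log L_n-\ell_n\|_2\le\sqrt n,\qquad|\log\lambda_{2^{-n}}-\ell_n|\le\sqrt n .
\end{equation}

\subsection{The distance exponent}

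\begin{thm}[{\cite[Theorem~1.5]{DG20}}]\label{thm:DG}
Let $\hh_\delta$ be the radius-$\delta$ circle average of a whole-plane GFF normalized to have mean zero on the unit circle. Let $U$ be an open rectangle, and let $K\subset U$ be compact and connected with more than one point. Consider $e^{\xi\hh_\delta}ds$-distances along paths in $\overline U$. With probability tending to $1$ as $\delta\to0$, both the diameter of $K$ and the distance from $K$ to $\partial U$ equal $\delta^{1-\xi Q+o(1)}$.
\end{thm}

A routine change of mollifier, carried out in Section~\ref{sec:exp}, puts this in the form that we use:
\begin{equation}\label{eq:exponent}
\lim_{k\to\infty}\ell_k/k=-(1-\xi Q)\log2 .
\end{equation}

\section{Lower tail estimates}

The next proposition upgrades a weak lower bound on $Y_n$ to a Gaussian lower tail for $\log Y_n$. It holds at every scale.

\begin{Prop}\label{prop:tail}
For all $n\ge0$, $a>0$ and $q\ge1$,
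\[
\|a/Y_n\|_q\le\exp\big(Cq+C\,\E\log_+(a/Y_n)\big).
\]
\end{Prop}

\begin{proof}
\textit{Step 1:} Decoupling. Let $X$ and $X'$ be distances as in Lemma~\ref{lem:grad}, taken inside squares $U$ and $U'$ that are at Euclidean distance at least $1$ from each other. By \eqref{eq:cov}, $\Gamma_n\le C$ on $U\times U'$. Put $G(s)=\E[X(g)^{-q}X'(g^s)^{-q}]$, and let $\mu,\mu'$ be the measures on geodesics for $X(g)$ and $X'(g^s)$. By \eqref{eq:interp} and Lemma~\ref{lem:grad},
\[
G'(s)=q^2\xi^2\,\E\Big[X(g)^{-q}X'(g^s)^{-q}\iint\Gamma_n\,d\mu\,d\mu'\Big]\le Cq^2G(s).
\]
Integrating from $0$ to $1$ gives
\begin{equation}\label{eq:decouple}
\E(XX')^{-q}\le e^{Cq^2}\,\E X^{-q}\,\E X'^{-q}.
\end{equation}

\textit{Step 2:} Squaring. The endpoints of a path in $\hat S$ from $S$ to $\partial\hat S$ lie in squares $P,P'\in\cP_3(\hat S)$ such that $\hat P$ and $\hat P'$ are at distance at least $1/2$. The path crosses the annuli around both squares. Thus
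\[
Y_{n+3}\ge\tfrac18\,e^{\xi\min_{\hat S}\phi_{0,3}}\min_{P,P'}\big(Y_n^PY_n^{P'}\big)^{1/2},
\]
where the minimum is over the boundedly many pairs of this kind. We use independence, \eqref{eq:borell} for $\phi_{0,3}$, and \eqref{eq:decouple} after dilating by $8$. This gives
\[
\E Y_{n+3}^{-2q}\le e^{Cq^2}\big(\E Y_n^{-q}\big)^2 .
\]
To return to scale $n$, test $Y_{n+3}$ with a geodesic for $Y_n$. Since $\phi_{n,n+3}$ is independent of $\phi_{0,n}$ and has variance $3\log2$, we get $\E[Y_{n+3}\mid\phi_{0,n}]\le CY_n$. By Jensen's inequality, $\E Y_n^{-2q}\le C^{2q}\,\E Y_{n+3}^{-2q}$. Altogether,
\begin{equation}\label{eq:doubling}
\|a/Y_n\|_{2q}\le e^{Cq}\|a/Y_n\|_q,\qquad q\ge1 .
\end{equation}

\textit{Step 3:} Conclusion. Let $z=\|a/Y_n\|_1$. Iterating \eqref{eq:doubling} along powers of $2$, and using that norms increase with $q$, we get $\|a/Y_n\|_q\le e^{Cq}z$ for all $q\ge1$. The case $q=2$ and the Paley--Zygmund inequality give $\Pro(a/Y_n\ge z/2)\ge c$. Hence $c\log(z/2)\le\E\log_+(a/Y_n)$, and the proposition follows.
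\end{proof}

\section{Concentration}

\subsection{Good scales}

Fix $\beta\in(0,\xi(Q-2))$. Note that $\beta<1$, because $\xi(Q-2)=(2-\gamma)^2/(2d_\gamma)<1$. Set
\[
\theta:=1-2\xi-\beta>1-\xi Q,\qquad b_n:=2^{\theta n}a_n .
\]
For $A\ge1$, we say that $n$ is \emph{$A$-good} if
\[
b_{n-k}\le Ab_n\qquad\text{for all integers }0\le k\le n .
\]
Let $M_{n,k}:=\max_{P\in\cP_k(\hat S)}\Delta_n(P)$ be the largest diameter of a square of side $2^{-k}$.

\begin{Lem}\label{lem:small}
If $n$ is $A$-good, then $\|M_{n,k}\|_p\le CA2^{-\beta k}a_n$ for all $k\ge0$.
\end{Lem}

\begin{proof}
Suppose $k\le n$. Bound the maximum by a sum over the $9\cdot4^k$ squares. By \eqref{eq:scaling}, independence and Lemma~\ref{lem:field} (recall that $p\xi=2$),
\[
\E M_{n,k}^p\le9\cdot4^k\cdot2^{-kp}\cdot C4^k\cdot a_{n-k}^p .
\]
Thus $\|M_{n,k}\|_p\le C2^{-(1-2\xi)k}a_{n-k}$, and $a_{n-k}\le A2^{\theta k}a_n$ gives the claim.

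Suppose $k>n$. Using straight segments and Lemma~\ref{lem:field}, $\|M_{n,k}\|_p\le C2^{-k}2^{2\xi n}$. By \eqref{eq:order} and \eqref{eq:crude}, $Ab_n\ge b_{n-\lfloor n\rfloor}\ge c$. Hence $\|M_{n,k}\|_p\le CA2^{-k+(1-\beta)n}a_n\le CA2^{-\beta k}a_n$.
\end{proof}

\subsection{Concentration of distances at a good scale}

We first show that a distance which is of order $a_n$ in $L^p$ is rarely much smaller than $a_n$.

\begin{Lem}\label{lem:entropy}
Let $n$ be $A$-good, let $U\subset\hat S$ be a square which is a union of elements of $\cP_j(\hat S)$, and let $X=D_n(E,E';U)$ with $E,E'$ disjoint. If $\|X\|_p\ge\eta a_n$ for some $\eta>0$, then
\[
\E\log_+(a_n/X)\le C(A,j,\eta).
\]
\end{Lem}

\begin{proof}
Constants in this proof may depend on $A$, $j$ and $\eta$. Put
\[
H:=9\cdot4^j\sum_{k\ge0}2^{\beta k/2}M_{n,k}.
\]
Then $X\le9\cdot4^jM_{n,j}\le H$, and $\|H\|_p\le Ca_n$ by Lemma~\ref{lem:small}.

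\textit{Step 1:} Gradient bound. Let $\mu$ be as in Lemma~\ref{lem:grad}, and let $P\in\cP_k(U)$. The part of the geodesic between its first and last visits to $P$ has length at most $\Delta_n(P)$, since otherwise it could be shortened inside $P$. Hence $\mu(P)\le M_{n,k}/X\le2^{-\beta k/2}H/X$. For $k\ge j$ these squares cover $U$, and summing over them gives
\[
\sup_x\int e^{-4^k|x-y|^2/2}\,\mu(dy)\le C\min\big(1,\,2^{-\beta k/2}H/X\big).
\]
For $k<j$ the left side is at most $1$. By \eqref{eq:cov}, $\Gamma_n(x,y)\le\sum_{k\ge0}e^{-4^k|x-y|^2/2}$. Summing over $k$, we obtain
\begin{equation}\label{eq:gradbound}
|\nabla\log X|^2\le C\log(eH/X).
\end{equation}

\textit{Step 2:} Herbst's argument. For $q\in(0,p]$, set $u(q):=\log\|eH\|_p-\log\|X\|_q\ge1$. Apply the logarithmic Sobolev inequality to $X^{q/2}$, then \eqref{eq:gradbound}, and then Jensen's inequality for the probability measure with density $X^q/\E X^q$:
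\[
-u'(q)=\frac{\Ent(X^q)}{q^2\,\E X^q}\le\frac{\E[X^q|\nabla\log X|^2]}{2\,\E X^q}\le\frac Cq\,\frac{\E\big[X^q\log\big((eH/X)^q\big)\big]}{\E X^q}\le\frac Cq\log\frac{\E(eH)^q}{\E X^q}\le Cu(q).
\]
Therefore $u(q)\le e^{Cp}u(p)$, and $u(p)\le C$ by hypothesis. Letting $q\downarrow0$ gives $\log\|eH\|_p-\E\log X\le C$. Since $\|H\|_p\ge\|X\|_p\ge\eta a_n$, this means that $\E\log(a_n/X)\le C$. Finally, $\E\log_+(X/a_n)\le\E H/a_n\le C$, and adding the last two bounds proves the lemma.
\end{proof}

\begin{Prop}\label{prop:good}
For each $A\ge1$ there is $C_A$ such that, for every $A$-good $n$ and every $q\ge1$,
\begin{equation}\label{eq:negmom}
\|a_n/Y_n\|_q\le e^{C_Aq}.
\end{equation}
Moreover, $|\ell_n-\log a_n|\le C_A$ and $|\log\lambda_{2^{-n}}-\log a_n|\le C_A$.
\end{Prop}

\begin{proof}
We bound $Y_n$ from below by a minimum of boundedly many distances to which Lemma~\ref{lem:entropy} applies.

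\textit{Step 1:} One pair of points. By Lemma~\ref{lem:small}, there is $j\ge1$ depending only on $A$ such that $\|M_{n,j}\|_p\le a_n/4$. We have
\[
\Delta_n\le2M_{n,j}+\sum_{\{u,v\}}D_n(u,v;S),
\]
where $\{u,v\}$ runs over the pairs of centers of squares of $\cP_j(S)$ sharing a side. There are at most $2\cdot4^j$ such pairs. By Minkowski's inequality, one of them satisfies $\|D_n(u,v;S)\|_p\ge4^{-j-1}a_n$. The segment $[u,v]$ has length $2^{-j}$ and is at distance at least $2^{-j-1}$ from $\partial S$.

\textit{Step 2:} All pairs across a small annulus. Let $P\in\cP_{j+3}(S)$, $x\in P$ and $y\in\partial\hat P$. Put $r=|x-y|\ge2^{-j-3}$. Cut $[u,v]$ into four segments of length $2^{-j-2}\le2r$, and for each segment choose a point at distance $r$ from both of its ends. This joins $u$ to $v$ by eight steps $\{w,z\}$, each with $w\in[u,v]$ and $|w-z|=r$.

For each step, let $\sigma$ be an isometry with $\sigma x=w$ and $\sigma y=z$. The square $\hat P$ lies in the open disc of radius $2^{-j-1}$ about $x$, so $\sigma\hat P\subset S$. Hence
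\[
D_n(w,z;S)\le D_n(w,z;\sigma\hat P)\overset{(d)}=D_n(x,y;\hat P).
\]
Summing over the eight steps gives
\begin{equation}\label{eq:points}
\|D_n(x,y;\hat P)\|_p\ge2\eta a_n,\qquad\text{where }\eta:=4^{-j-3}.
\end{equation}

\textit{Step 3:} From points to squares. Choose $m>j+3$, depending only on $A$, such that $\|M_{n,m}\|_p\le\eta a_n/2$. Consider the variables $X=D_n(R,R';\hat P)$, where $P\in\cP_{j+3}(S)$, $R\in\cP_m(P)$, and $R'\in\cP_m(\hat P)$ meets $\partial\hat P$. Their number depends only on $A$, and $R$ and $R'$ are always disjoint. For $x\in R$ and $y\in R'\cap\partial\hat P$ we have $D_n(x,y;\hat P)\le X+2M_{n,m}$. So \eqref{eq:points} gives $\|X\|_p\ge\eta a_n$.

A path from $S$ to $\partial\hat S$ starts in some $R\subset P$ and must reach $\partial\hat P$. Thus $Y_n$ is at least the minimum of these variables, and by Lemma~\ref{lem:entropy},
\[
\E\log_+(a_n/Y_n)\le\sum_X\E\log_+(a_n/X)\le C_A .
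\]
Proposition~\ref{prop:tail} now gives \eqref{eq:negmom}. By \eqref{eq:order}, it follows that $\E[a_n/L_n]\le e^{C_A}$ and $\E[L_n/a_n]\le1$. The two remaining claims follow from the inequalities of Jensen and Markov, after enlarging $C_A$.
\end{proof}

\subsection{Weak multiplicativity and error bounds}

\begin{Prop}\label{prop:mult}
For each $A\ge1$ there is $C_A'$ such that, for every $A$-good $n$ and every $k\ge1$,
\[
|\ell_{n+k}-\ell_k-\log a_n|\le C_A'\sqrt k .
\]
\end{Prop}

\begin{proof}
For a left-right crossing $\pi$ of $S$, let $\pi^k$ be the set of squares of $\cP_k(S)$ that it meets. Put
\[
G_k:=\min_\pi\sum_{P\in\pi^k}2^{-k}e^{\xi\phi_{0,k}(c_P)} .
\]
This is a minimum over finitely many sets of squares. Let $\pi_*^k$ be a minimizing set, chosen as a function of $\phi_{0,k}$.

Since $k\ge1$, a crossing $\pi$ reaches $\partial\hat P$ for each $P\in\pi^k$, and so it crosses the annulus around $P$. A point belongs to at most $16$ of the squares $\hat P$. In the other direction, $\pi_*^k$ contains a chain of distinct squares, each touching the next, that joins the two sides of $S$. By \eqref{eq:scaling}, for every $n\ge0$,
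\begin{equation}\label{eq:sandwich}
\tfrac1{16}\,e^{-\xi O_k}\,G_k\min_{P\in\cP_k(S)}Y_n^P\ \le\ L_{n+k}\ \le\ e^{\xi O_k}\sum_{P\in\pi_*^k}2^{-k}e^{\xi\phi_{0,k}(c_P)}\Delta_n^P .
\end{equation}

For $n=0$ we have $Y_0^P=1$ and $\Delta_0^P=\sqrt2$. As $\E O_k\le C\sqrt k$, this shows that $|\E\log G_k-\ell_k|\le C\sqrt k$.

Now let $n$ be $A$-good. By independence, the upper bound in \eqref{eq:sandwich} gives $\E[L_{n+k}\mid\phi_{0,k}]\le e^{\xi O_k}G_ka_n$. By Jensen's inequality, $\ell_{n+k}\le\ell_k+\log a_n+C\sqrt k$. For the reverse bound, \eqref{eq:negmom} and \eqref{eq:max} give
\begin{equation}\label{eq:minY}
\E\max_{P\in\cP_k(S)}\log\frac{a_n}{Y_n^P}\le\log\E\max_{P\in\cP_k(S)}\frac{a_n}{Y_n^P}\le C(C_A+1)\sqrt k .
\end{equation}
Taking the expected logarithm of the lower bound in \eqref{eq:sandwich} finishes the proof.
\end{proof}

So far all estimates have been conditional on the goodness of $n$. We now remove this condition.

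\begin{Prop}\label{prop:allgood}
There is $A\ge1$ such that every $N\ge0$ is $A$-good.
\end{Prop}

\begin{proof}
Since $\theta>1-\xi Q$, \eqref{eq:exponent} provides $A\ge1$ such that $\theta k\log2+\ell_k-C_1'\sqrt k\ge-\log A$ for all $k\ge1$. Here $C_1'$ is the constant of Proposition~\ref{prop:mult} for $1$-good scales.

Given $N$, let $n$ maximize $b_n$ over $\{N,N-1,\dots,N-\lfloor N\rfloor\}$. Then $n$ is $1$-good, and it suffices to show that $b_n\le Ab_N$. This is clear if $n=N$. Otherwise $N=n+k$ with $k\ge1$, and by \eqref{eq:order} and Proposition~\ref{prop:mult},
\[
\log b_N\ge\theta N\log2+\ell_{n+k}\ge\log b_n+\theta k\log2+\ell_k-C_1'\sqrt k\ge\log b_n-\log A.\qedhere
\]
\end{proof}

From now on, Lemma~\ref{lem:small} and Propositions~\ref{prop:good} and~\ref{prop:mult} apply to all $n$, with uniform constants.

\begin{proof}[Proof of the third assertion of Theorem~\ref{thm:main}]
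By Propositions~\ref{prop:good} and~\ref{prop:mult},
\begin{equation}\label{eq:additive}
|\ell_{n+k}-\ell_n-\ell_k|\le C\sqrt k,\qquad n\ge0,\ k\ge1 .
\end{equation}
Summing over $n=k,2k,\dots,(j-1)k$ gives $|\ell_{jk}/j-\ell_k|\le C\sqrt k$. Letting $j\to\infty$ and using \eqref{eq:exponent}, we get
\begin{equation}\label{eq:error}
|\ell_n+(1-\xi Q)n\log2|\le C\sqrt n
\end{equation}
for integers $n\ge1$. For $n\le1$, \eqref{eq:error} follows from \eqref{eq:crude}. For the remaining $n$, it follows from \eqref{eq:additive} applied to the fractional and integer parts of $n$. We conclude with \eqref{eq:apriori}.
\end{proof}

\subsection{Tightness of the metrics}

\begin{Prop}\label{prop:holder}
If $0<\beta'<\xi(Q-2)$ and $\alpha>\xi(Q+2)$, then
\[
\sup_{\delta\in(0,1)}\E\Big[\sup_{x\ne y}\frac{\dd_\delta(x,y)}{|x-y|^{\beta'}}+\sup_{x\ne y}\frac{|x-y|^\alpha}{\dd_\delta(x,y)}\Big]<\infty .
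\]
\end{Prop}

\begin{proof}
Take $\beta\in(\beta',\xi(Q-2))$ above, and write $\delta=2^{-n}$. By Proposition~\ref{prop:good}, we may normalize by $a_n$ instead of $\lambda_\delta$. Let $V_{n,k}:=\min_{P\in\cP_k(S)}Y_n(P)$.

Suppose that $x,y\in S$ satisfy $2^{-k-1}<|x-y|_\infty\le2^{-k}$. Then $x$ and $y$ lie in two intersecting squares of $\cP_k(S)$. Also $y\notin\hat P$ whenever $x\in P\in\cP_{k+2}(S)$. Therefore
\begin{equation}\label{eq:two}
V_{n,k+2}\le D_n(x,y;S)\le2M_{n,k}.
\end{equation}

\textit{Step 1:} Upper bound. By \eqref{eq:two}, the first supremum is at most $C\sum_k2^{\beta'k}M_{n,k}/a_n$. Its expectation is bounded by Lemma~\ref{lem:small}.

\textit{Step 2:} Lower bound. For $1\le k\le n$, Proposition~\ref{prop:good}, \eqref{eq:additive} and \eqref{eq:error} give $a_n/a_{n-k}\le2^{-(1-\xi Q)k}e^{C\sqrt k}$. By \eqref{eq:scaling}, independence, Lemma~\ref{lem:field} and \eqref{eq:minY},
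\begin{equation}\label{eq:V}
\E\frac{a_n}{V_{n,k}}\le2^k\,\E e^{-\xi\min_{\hat S}\phi_{0,k}}\cdot\frac{a_n}{a_{n-k}}\cdot\E\max_{P\in\cP_k(S)}\frac{a_{n-k}}{Y_{n-k}^P}\le2^{\xi(Q+2)k}e^{C\sqrt k}.
\end{equation}
For $k>n$ we use $V_{n,k}\ge2^{-k}e^{\xi\min_{\hat S}\phi_{0,n}}$, which gives $\E[a_n/V_{n,k}]\le C2^{k-n}2^{\xi(Q+2)n}e^{C\sqrt n}$. Comparing \eqref{eq:crude} with \eqref{eq:exponent} shows that $\xi(Q+2)\ge1$, so the final bound in \eqref{eq:V} holds in this case too. By \eqref{eq:two}, the second supremum is at most $C\sum_{k\ge2}2^{-\alpha k}a_n/V_{n,k}$, whose expectation is therefore bounded.
\end{proof}

\begin{proof}[Proof of the first two assertions of Theorem~\ref{thm:main}]
Let $\mathcal K_T$ be the set of metrics on $S$ that satisfy \eqref{eq:biholder}. It is closed in $C(S\times S)$ and uniformly bounded. It is equicontinuous, because $|\dd(x,y)-\dd(x',y')|\le\dd(x,x')+\dd(y,y')$. Hence it is compact. By Proposition~\ref{prop:holder} and Markov's inequality,
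\begin{equation}\label{eq:compact}
\lim_{T\to\infty}\ \inf_{\delta\in(0,1)}\Pro(\dd_\delta\in\mathcal K_T)=1 .
\end{equation}
This proves tightness. By the portmanteau theorem, every subsequential limit a.s.\ belongs to some $\mathcal K_T$.

Proposition~\ref{prop:gff} below provides couplings in which the variables $\Xi_\delta:=\max_S|p_{\delta/2}*h-\phi_{\sqrt\delta}|$ are tight. The metric in the second assertion lies between $e^{-\xi\Xi_\delta}\dd_{\sqrt\delta}$ and $e^{\xi\Xi_\delta}\dd_{\sqrt\delta}$. So it also satisfies \eqref{eq:compact}, and the same conclusions follow.
\end{proof}

\section{Appendix}

Let $\hh$ be the whole-plane GFF with mean zero on the unit circle. We use the following standard facts; see \cite{LSSW}, \cite[Section~3.1]{DS11} and \cite[Section~2.2]{MS17}.
\begin{itemize}
\item The field $\hh$ is a centered Gaussian tempered distribution. For test functions $\nu$ of integral zero, $\Var\langle\hh,\nu\rangle=-\iint\log|x-y|\,\nu(x)\nu(y)\,dx\,dy$. In particular, its law modulo constants is invariant under translations and dilations.
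\item The circle averages $\hh_\delta(x)$ have a continuous version.
\item For a bounded open set $\Omega$, one can write $\hh=h+\mathfrak h$, where $h$ is a zero-boundary GFF on $\Omega$ extended by zero, and $\mathfrak h$ is a distribution which is harmonic in $\Omega$.
\end{itemize}

\subsection{Comparison with the GFF mollified by the heat kernel}

Write $\hh_\delta^*:=p_{\delta^2/2}*\hh$.

\begin{Prop}\label{prop:gff}
For each $\delta\in(0,1)$ there is a coupling of $\phi_\delta$ with $(\hh,h)$ such that the families $\max_{\hat S}|\hh_\delta^*-\phi_\delta|$ and $\max_S|p_{\delta^2/2}*h-\phi_\delta|$, indexed by $\delta$, are tight.
\end{Prop}

\begin{proof}
\textit{Step 1:} The whole-plane field. We have $-\log|z|=\int_0^\infty(\pi p_t(z)-\frac1{2t}e^{-1/2t})\,dt$. Together with the semigroup property, this gives
\[
\Var\big(\hh_\delta^*(x)-\hh_\delta^*(y)\big)=\int_{\delta^2}^\infty\big(1-e^{-|x-y|^2/2t}\big)\frac{dt}t .
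\]
The same integral over $[\delta^2,1]$ is $\Var(\phi_\delta(x)-\phi_\delta(y))$. Let $\chi$ be a copy of $\hh_1^*$ independent of $\phi_\delta$. Then $\hh_\delta^*$ and $\phi_\delta+\chi$ have the same law modulo constants. We can therefore couple the fields so that
\[
\hh_\delta^*=\phi_\delta+\chi+\kappa_\delta
\]
for a random constant $\kappa_\delta$. Integrating against a fixed smooth, compactly supported probability density $\rho$ gives
\[
\kappa_\delta=\langle\hh,p_{\delta^2/2}*\rho\rangle-\langle\phi_\delta,\rho\rangle-\langle\chi,\rho\rangle .
\]
The first term is tight, since the functions $p_{\delta^2/2}*\rho$ form a bounded set in the Schwartz space. The second has variance at most $\pi\sup\rho$, by \eqref{eq:cov}. The law of $\chi$ does not depend on $\delta$. This proves the first claim.

\textit{Step 2:} The zero-boundary field. It remains to see that $p_t*\mathfrak h$ is a.s.\ bounded on $S$, uniformly in $t\in(0,1]$. The distribution $\mathfrak h=\hh-h$ is tempered, as $h$ has compact support. Let $\zeta\in C_c^\infty(\Omega)$ be equal to $1$ near $S$. Then $\zeta\mathfrak h$ is a bounded function, so $p_t*(\zeta\mathfrak h)$ is uniformly bounded. The functions $(1-\zeta)p_t(x-\cdot)$, for $x\in S$ and $t\in(0,1]$, form a bounded set in the Schwartz space. So $p_t*((1-\zeta)\mathfrak h)$ is uniformly bounded on $S$ as well.
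\end{proof}

\subsection{Comparison with circle averages}\label{sec:exp}

\begin{proof}[Proof of \eqref{eq:exponent}]
The difference $Z_\delta:=\hh_\delta-\hh_\delta^*$ is unchanged when a constant is added to $\hh$. Hence $Z_\delta(\delta\,\cdot)$ has the law of $Z_1$, which is a stationary continuous centered Gaussian field. Cover $\hat S$ by $C\delta^{-2}$ squares of side $\delta$. By \eqref{eq:borell} and \eqref{eq:max}, $\E\max_{\hat S}|Z_\delta|\le C\sqrt{\log(e/\delta)}$. In the couplings of Proposition~\ref{prop:gff}, it follows that
\[
\max_{\hat S}|\hh_\delta-\phi_\delta|=o(|\log\delta|)\qquad\text{in probability as }\delta\to0 .
\]
So Theorem~\ref{thm:DG} holds with $\phi_\delta$ in place of $\hh_\delta$ whenever $U\subset\hat S$.

Take $\delta=2^{-k}$. With $K=S$ and $U=(-1,2)^2$, we get $Y_k=\delta^{1-\xi Q+o(1)}$ with probability tending to $1$. By \eqref{eq:order}, this gives the corresponding lower bound on $L_k$. Next take $K=[0,1]\times\{\frac12\}$ and $U=(-1,2)\times(0,1)$. A path in $\overline U$ joining the ends of $K$ contains a left-right crossing of $S$, so we get the matching upper bound on $L_k$. Thus $k^{-1}\log L_k\to-(1-\xi Q)\log2$ in probability. By \eqref{eq:apriori}, $k^{-1}(\log L_k-\ell_k)\to0$ in probability, and \eqref{eq:exponent} follows.
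\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} R.~J. Adler and J.~E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.

\bibitem{Bog} V.~I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem{DDDF} J.~Ding, J.~Dub\'edat, A.~Dunlap and H.~Falconet. Tightness of Liouville first passage percolation for $\gamma\in(0,2)$. \emph{Publ. Math. IH\'ES} 132 (2020), 353--403.

\bibitem{DDG} J.~Ding, J.~Dub\'edat and E.~Gwynne. Introduction to the Liouville quantum gravity metric. arXiv:2109.01252.

\bibitem{DD19} J.~Ding and A.~Dunlap. Liouville first-passage percolation: subsequential scaling limits at high temperature. \emph{Ann. Probab.} 47 (2019).

\bibitem{DG20} J.~Ding and E.~Gwynne. The fractal dimension of Liouville quantum gravity: universality, monotonicity, and bounds. \emph{Comm. Math. Phys.} 374 (2020), 1877--1934.

\bibitem{DGsup} J.~Ding and E.~Gwynne. Tightness of supercritical Liouville first passage percolation. arXiv:2005.13576.

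\bibitem{DGlog} J.~Ding and E.~Gwynne. Up-to-constants comparison of Liouville first passage percolation and Liouville quantum gravity. arXiv:2108.12060.

\bibitem{DGZ} J.~Ding, E.~Gwynne and Z.~Zhuang. Tightness of exponential metrics for log-correlated Gaussian fields in arbitrary dimension. arXiv:2310.03996.

\bibitem{DZZ} J.~Ding, O.~Zeitouni and F.~Zhang. Heat kernel for Liouville Brownian motion and Liouville graph distance. \emph{Comm. Math. Phys.} 371 (2019).

\bibitem{DF20} J.~Dub\'edat and H.~Falconet. Liouville metric of star-scale invariant fields: tails and Weyl scaling. \emph{Probab. Theory Related Fields} 176 (2020).

\bibitem{DS11} B.~Duplantier and S.~Sheffield. Liouville quantum gravity and KPZ. \emph{Invent. Math.} 185 (2011).

\bibitem{GM21} E.~Gwynne and J.~Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.} 223 (2021).

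\bibitem{Led} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{LSSW} A.~Lodhia, S.~Sheffield, X.~Sun and S.~S. Watson. Fractional Gaussian fields: a survey. \emph{Probab. Surv.} 13 (2016).

\bibitem{Mil} J.~Miller. Tightness of approximations to the chemical distance metric for simple conformal loop ensembles. arXiv:2112.08335.

\bibitem{MS17} J.~Miller and S.~Sheffield. Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees. \emph{Probab. Theory Related Fields} 169 (2017).

\end{thebibliography}

\end{document}
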